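\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Liouville integrability of all plane wave reductions\\
of the discrete Hirota equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plane wave reductions of the discrete Hirota equation are three-term
Gale--Robinson recurrences, and each one induces a symplectic map, its
U-system. Hone and Kouloukas proved Liouville integrability for the U-systems
associated with the $(N,M)$ travelling waves of the lattice KdV equation, and
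for the travelling wave maps themselves, when $N+M$ is odd. We prove that the
U-system of every three-term Gale--Robinson recurrence is Liouville integrable,
for all non-zero values of the coefficients, and that its general solution is
given by Riemann theta functions. We also prove that the KdV travelling wave
maps are Liouville integrable for all $N>M\geq 1$, construct the bi-Poisson
structure predicted in the even case, and solve these maps in hyperelliptic
theta functions.
\end{abstract}

\section{Introduction}

Many discrete integrable systems descend from the discrete Hirota equation
\cite{Hirota},
$$
T_{n_1+1}T_{n_1-1}=T_{n_2+1}T_{n_2-1}+T_{n_3+1}T_{n_3-1},
$$
in which only the shifted argument of $T=T(n_1,n_2,n_3)$ is displayed. A plane
wave is a solution which, apart from a Gaussian factor, depends on a single
linear combination $m$ of the $n_i$. Leaving aside the degenerate case where
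two of the three terms become proportional, plane waves are governed by the
three-term Gale--Robinson recurrences
\begin{equation}\label{GR}
\tau_{m+n}\tau_m=a\,\tau_{m+r}\tau_{m+n-r}+b\,\tau_{m+s}\tau_{m+n-s},
\qquad 0<r<s\leq n/2,\quad a,b\in\C^*.
\end{equation}
These come from mutation-periodic quivers \cite{FM}, so each of them projects
to a symplectic map \cite{FH}, called its U-system. Hone, Kouloukas and Ward
\cite{HKW} found a Lax pair for every recurrence \eqref{GR}, leaving it to be
checked case by case whether there are enough commuting first integrals. In low
orders the general solution is known in terms of sigma functions
\cite{H05,H07,FedH}.

Two subfamilies of \eqref{GR} are tied to the equation
\begin{equation}\label{KdV}
v_{m+N+M}-v_m=\alpha\left(\frac1{v_{m+N}}-\frac1{v_{m+M}}\right),
\qquad N>M\geq1,\quad\alpha\in\C^*,
\end{equation}
which describes travelling waves of Hirota's lattice KdV equation. The case
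$M=1$ was treated in \cite{HKQT,HKQ}. For coprime $N,M$ with $N+M$ odd, Hone
and Kouloukas \cite{HK} proved that \eqref{KdV} and its two U-systems are
Liouville integrable. For $N+M$ even they worked out the example $(5,3)$ and
left the general case open. They also asked for explicit solutions.

The purpose of this paper is to remove the parity condition and, for the
U-systems, the restriction to the KdV family as well. We show that the U-system
of \emph{every} recurrence \eqref{GR} is Liouville integrable
(Theorem~\ref{main}), and that its generic level sets are birational to
Jacobians on which it acts by translation (Theorem~\ref{general}). We then
prove the Liouville integrability of \eqref{KdV} for all $N>M$
(Theorem~\ref{kdvthm}), obtain a bi-Poisson structure in the even case
(Theorem~\ref{wthm}), and give the general solution
(Corollary~\ref{kdvsol}).

The closest general results belong to the theory of dimer models, in which
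\eqref{GR} appears as a discrete symmetry \cite{GK,JMZ}. Goncharov and Kenyon
\cite{GK} constructed commuting Hamiltonians for any Newton polygon, deducing
their independence from the generic behaviour of the spectral map, and Fock
\cite{Fock} inverted that map by means of Fay's identity. The use of this
identity to solve the Hirota equation is older still (see \cite{KWZ}), and we
borrow it here. However, a statement about generic symplectic leaves does not
settle the problem for \eqref{GR}. Constant coefficients force all the points
at infinity belonging to one side of the polygon to coincide, and we want a
result for each prescribed pair $a,b$. We therefore give a direct proof, which
uses no results on dimers.

Throughout, a birational Poisson map in dimension $D$, for a bracket of generic
rank $2d$, is called Liouville integrable if it has $D-d$ functionally
independent rational first integrals in involution. The word ``generic'' refers
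to a non-empty Zariski open set.

\section{T-systems and U-systems}

We assume that $\gcd(n,r,s)=1$; the remaining cases are covered by
Remark~\ref{gcd}. The exchange matrix $B=(B_{ij})_{0\le i,j<n}$ of the T-system
\eqref{GR} is the skew-symmetric matrix determined by
$$
B_{0j}=\delta_{j,r}+\delta_{j,n-r}-\delta_{j,s}-\delta_{j,n-s},\qquad
B_{ij}=B_{i-1,j-1}+B_{0i}[-B_{0j}]_+-B_{0j}[-B_{0i}]_+\quad(i,j\geq1),
$$
where $[x]_+=\max(x,0)$. It is known (\cite{FH}, \cite[Section 2]{HKW}) that on
the space of solutions of \eqref{GR} the two-form
\begin{equation}\label{omega}
\omega=\sum_{i<j}B_{ij}\,\dlog\tau_{m+i}\wedge\dlog\tau_{m+j}
\end{equation}
is independent of $m$. To find its rank, set
$$
\ell_1=\gcd(r,n-s),\quad \ell_2=\gcd(s,n-r),\quad
\ell_3=\gcd(n-r,n-s),\quad \ell_4=\gcd(r,s).
$$
A prime dividing both $r(n-r)$ and $s(n-s)$ divides exactly one of $r,n-r$ and
exactly one of $s,n-s$, since otherwise it would divide $n$, $r$ and $s$. Hence
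the $\ell_j$ are pairwise coprime,
\begin{equation}\label{ell}
\ell:=\ell_1\ell_2\ell_3\ell_4=\gcd\big(r(n-r),\,s(n-s)\big),
\end{equation}
and the greatest common divisor of $(1-x^r)(1-x^{n-r})$ and
$(1-x^s)(1-x^{n-s})$ is
$$
\rho(x)=\sum_i\rho_ix^i=(1-x)^2\prod_{j=1}^4\frac{1-x^{\ell_j}}{1-x}.
$$
We define $g$ by
\begin{equation}\label{genus}
2g=n-\deg\rho=n+2-\ell_1-\ell_2-\ell_3-\ell_4 .
\end{equation}

\begin{proposition}\label{rank}
The coefficient vectors of $x^m\rho(x)$, $0\le m<2g$, form a basis of
$\mathrm{im}\,B$. In particular, $g$ is a positive integer.
\end{proposition}

\begin{proof}
Given $(\epsilon_0,\dots,\epsilon_{n-1})\in\C^n$, let
$X=\sum_{i<n}\epsilon_i\tau_i\,\partial/\partial\tau_i$, and put
$\epsilon_m=X(\tau_m)/\tau_m$ for all $m\ge0$. In the coordinates
$\tau_m,\dots,\tau_{m+n-1}$, the coefficient of $\dlog\tau_m$ in
$\iota_X\omega$ is
\begin{equation}\label{coef}
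\epsilon_{m+s}+\epsilon_{m+n-s}-\epsilon_{m+r}-\epsilon_{m+n-r}.
\end{equation}
If $\iota_X\omega=0$, then \eqref{coef} vanishes for all $m$, and applying $X$
to \eqref{GR} gives
$$
\epsilon_m+\epsilon_{m+n}=\epsilon_{m+r}+\epsilon_{m+n-r}
=\epsilon_{m+s}+\epsilon_{m+n-s}.
$$
Together these two linear recurrences are equivalent to
$\sum_i\rho_i\epsilon_{m+i}=0$.

Conversely, if a sequence of constants $\epsilon_m$ satisfies the latter
recurrence, then $X(\tau_m)=\epsilon_m\tau_m$ for all $m$ by induction, so
\eqref{coef} vanishes. Consequently, if $\iota_X\omega$ is a combination of
$\dlog\tau_m,\dots,\dlog\tau_{n-1}$, then $\dlog\tau_m$ does not occur in it.
Taking $m=0,1,\dots,n-1$ in turn gives $\iota_X\omega=0$. Thus $\ker B$ is the
annihilator of the stated vectors. Finally, $B$ is skew-symmetric and non-zero,
so its rank is even and positive.
\end{proof}

The reduced variables are therefore $u_m=\prod_i\tau_{m+i}^{\rho_i}$. With the
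monic polynomials
$$
f(x)=\frac{(1-x^r)(1-x^{n-r})}{\rho(x)}=\sum_{i=0}^{2g}f_ix^i,\qquad
\tilde f(x)=\frac{(1-x^s)(1-x^{n-s})}{\rho(x)}=\sum_{i=0}^{2g}\tilde f_ix^i,
$$
the recurrence \eqref{GR} becomes the U-system
\begin{equation}\label{U}
aY_m+b\tilde Y_m=1,\qquad Y_m=\prod_iu_{m+i}^{-f_i},\quad
\tilde Y_m=\prod_iu_{m+i}^{-\tilde f_i}.
\end{equation}
This defines a birational map
$\hat\varphi:(u_0,\dots,u_{2g-1})\mapsto(u_1,\dots,u_{2g})$ of
$\mathcal U=(\C^*)^{2g}$. By Proposition~\ref{rank}, $\omega$ is the pullback
of a $\hat\varphi$-invariant symplectic form
\begin{equation}\label{omegahat}
\hat\omega=\sum_{i<j}\hat B_{ij}\,\dlog u_i\wedge\dlog u_j,
\end{equation}
where the $\hat B_{ij}$ are rational numbers independent of $a,b$. Taking
logarithms shows that two sequences of non-zero terms $\tau_m$ give the same
$u_m$ if and only if their ratio is a \emph{gauge factor}
\begin{equation}\label{gauge}
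\gamma_m=\delta^m\,\gamma^{(1)}_m\gamma^{(2)}_m\gamma^{(3)}_m\gamma^{(4)}_m,
\qquad \gamma^{(j)}_{m+\ell_j}=\gamma^{(j)}_m,
\qquad\delta,\gamma_m^{(j)}\in\C^*.
\end{equation}

\section{Spectral curves}

\subsection{Lax representation}

We use the linear problem for the Hirota equation in its form with four
symmetric directions. Put
$$
(p_1,p_2,p_3,p_4)=(0,\ s-r,\ s,\ n-r).
$$
These integers are increasing and have no common factor, and $\ell_j$ is the
greatest common divisor of the differences of the three $p_i$ with $i\ne j$.
Let $c=(c_{ij})$ be the skew-symmetric $4\times4$ matrix with
$$
c_{12}=c_{13}=c_{23}=c_{34}=1,\qquad c_{24}=a,\qquad c_{14}=-b,
$$
and write $T^{ij}_m=c_{ij}\tau_{m+p_i+p_j}$. After the shift $m\to m+p_2$,
equation \eqref{GR} reads
\begin{equation}\label{pl}
T^{12}_mT^{34}_m+T^{13}_mT^{42}_m+T^{14}_mT^{23}_m=0 .
\end{equation}
For distinct $i,j,l$ we consider the linear equation
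\begin{equation}\label{lin}
x_iT^{jl}_m\psi_{m+p_i}+x_jT^{li}_m\psi_{m+p_j}+x_lT^{ij}_m\psi_{m+p_l}=0,
\end{equation}
with spectral parameters $x=(x_1,x_2,x_3,x_4)$. Take \eqref{lin} for
$(i,j,l)=(1,2,3)$ and $0\le m<n-s$, followed by \eqref{lin} for
$(i,j,l)=(2,3,4)$ and $0\le m+p_2<s$, and divide each equation by $T^{23}_m$.
The result is a square system of Sylvester type,
$$
\mathbf S(x)\,(\psi_0,\dots,\psi_{n-1})^T=0 .
$$
The diagonal of $\mathbf S$ consists of $x_1$ repeated $n-s$ times and $x_4$
repeated $s$ times, and these two variables appear nowhere else. We write
$x^k=\prod_j x_j^{k_j}$, and set $k^0=(n-s,0,0,s)$ and
$$
\Delta=\Big\{k\in\mathbb R_{\ge0}^4:\ \sum k_j=n,\ \ \sum p_jk_j=s(n-r)\Big\}.
$$

\begin{lemma}\label{det}
On solutions of \eqref{GR},
$$
\det\mathbf S(x)=\sum_{k\in\Delta\cap\Z^4}H_k\,x^k,\qquad H_{k^0}=1,
$$
where each $H_k$ is a Laurent polynomial in $u_{p_2},\dots,u_{p_2+2g-1}$ with
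coefficients in $\Z[a,b]$.
\end{lemma}

\begin{proof}
In a row coming from \eqref{lin} with index $m$, the variable $x_j$ stands in
column $m+p_j$. So $\sum k_j$ and $\sum p_jk_j$ take the same values on all
terms of the determinant as on the diagonal term $x^{k^0}$.

The entries of $\mathbf S$ are Laurent monomials in
$\tau_{p_2},\dots,\tau_{p_2+n-1}$, except that $\tau_{p_2+n+i}$ with $0\le i<r$
also occur, in numerators only. One application of \eqref{GR} expresses each of
these as a Laurent polynomial in the former variables. It remains to check that
the $H_k$ are gauge invariant. When $\tau_m$ is multiplied by $\delta^m$,
multiply $\psi_m$ by $\delta^m$. When $\tau_m$ is multiplied by
$\gamma_m^{(j)}$, multiply $\psi_m$ by $\gamma^{(j)}_{m+p}$, where $p$ is the
common residue modulo $\ell_j$ of the $p_i$ with $i\neq j$. In both cases the
three terms of \eqref{lin} acquire the same factor. As the diagonal of
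$\mathbf S$ is normalized, a gauge transformation therefore conjugates
$\mathbf S$ by a diagonal matrix independent of $x$.
\end{proof}

We denote by $H$ the collection of the $H_k$ with $k$ in the interior of
$\Delta$. For example, when $(n,r,s)=(4,1,2)$ the only interior point is
$(1,1,1,1)$, and
$$
-H=u_1u_2+\frac a{u_1}+\frac a{u_2}+\frac b{u_1u_2}
$$
is the familiar first integral of Somos-4.

\subsection{The Newton polygon}

Let $\Lambda=\{k\in\Z^4:\sum k_j=\sum p_jk_j=0\}$, and let $d^1,\dots,d^4$ be
the rows of
$$
D=\begin{pmatrix}
0&n-r-s&s-n&r\\
r+s-n&0&n-r&-s\\
n-s&r-n&0&s-r\\
-r&s&r-s&0
\end{pmatrix}.
$$
Each $d^j$ lies in $\Lambda$, and its entries have greatest common divisor
$\ell_j$. The polygon $\Delta$ is the quadrilateral with successive vertices
$$
k^0,\qquad(r,0,n-r,0),\qquad(0,s,n-s,0),\qquad(0,n-r,0,r).
$$
Its successive sides are the vectors $d^2,d^4,d^1,d^3$, with $d^j$ lying along
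$k_j=0$.

\begin{lemma}\label{pick}
The polygon $\Delta$ has exactly $g$ interior lattice points, and the
coordinate $k_j$ maps $\Lambda$ onto $\ell_j\Z$.
\end{lemma}

\begin{proof}
Let $e,e'$ be a basis of $\Lambda$. The matrix $D$ is skew-symmetric with rows
in $\Lambda$, so it is proportional to $(e_ie'_j-e_je'_i)$. Both matrices have
coprime entries, so we may suppose they are equal. Then $d^j=e_je'-e'_je$,
whence $\gcd(e_j,e'_j)=\ell_j$. Moreover, the determinant of $d^i,d^j$ in this
basis is $D_{ij}$, so twice the area of $\Delta$ is $|D_{24}|+|D_{13}|=n$.
There are $\sum\ell_j$ lattice points on the boundary, and Pick's formula gives
\eqref{genus} for the number of interior ones.
\end{proof}

Thus $H$ is a rational map from $\mathcal U$ to $\C^g$. To study it, we first
write down the curves that ought to be the spectral curves, and then construct
solutions from them. Put
\begin{equation}\label{xi}
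X_j=x^{d^j/\ell_j},\qquad \xi_j(c)=\prod_{i\ne j}c_{ji}^{D_{ji}/\ell_j}.
\end{equation}
Since $c$ and $D$ are skew-symmetric and
$\sum_{i<j}D_{ij}=n-2r\equiv\sum\ell_j \pmod 2$, we have
$\prod_j(-\xi_j(c))^{\ell_j}=1$. Hence, for each $h\in\C^g$, there is a unique
polynomial $F_h(x)$ with Newton polygon $\Delta$ such that the coefficient of
$x^{k^0}$ is $1$, the interior coefficients are given by $h$, and the terms on
the side $k_j=0$ add up to a monomial times $(X_j-\xi_j(c))^{\ell_j}$.

The quotient $F_h/x^{k^0}$ is a function on the torus
$\mathbb T=\mathrm{Hom}(\Lambda,\C^*)$. Let $C_h$ be the curve it defines in
the toric surface of $\Delta$, and let $\mathcal H\subset\C^g$ be the Zariski
open set of those $h$ for which $C_h$ is smooth (in particular, reduced).

\begin{lemma}\label{smooth}
The set $\mathcal H$ is non-empty. For $h\in\mathcal H$ the curve $C_h$ is
irreducible of genus $g$, and has exactly four points $P_1,\dots,P_4$ outside
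$\mathbb T$. They satisfy $X_j(P_j)=\xi_j(c)$ and
$\mathrm{div}(x^k)=\sum_jk_jP_j$ for $k\in\Lambda$.
\end{lemma}

The proof is given in Appendix~\ref{appA}. The next lemma, proved in
Appendix~\ref{appB}, recovers $c$ from the numbers $\xi_j(c)$ with no ambiguity
by roots of unity. This is what allows us to reach every pair $a,b$.

\begin{lemma}\label{match}
Let $c'$ be a skew-symmetric matrix with non-zero off-diagonal entries, such
that $\xi_j(c')=\xi_j(c)$ for all $j$. Then there are $\kappa,t,q\in\C^*$ with
$c'_{ij}=\kappa\,t^{p_i+p_j}q^{p_ip_j}c_{ij}$ for all $i,j$.
\end{lemma}

\subsection{Theta function solutions}

For $h\in\mathcal H$, let $J_h$ be the Jacobian of $C_h$, $\theta$ its Riemann
theta function, and $\Theta$ the divisor $\theta=0$. We regard the Abel map
$\mathcal A$ and the prime form $E$ as holomorphic functions of points on the
universal cover of $C_h$. The following facts are classical \cite{Fay,Mum}.
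\begin{enumerate}
\item[(a)] $\Theta$ is irreducible, and no non-zero translation of $J_h$
preserves it.
\item[(b)] If $Q\mapsto\theta(z+\mathcal A(Q))$ is not identically zero, then
its divisor determines $z\in J_h$.
\item[(c)] $E$ is skew-symmetric and vanishes only over the diagonal. If
$\sum k_j=0$ and $\sum k_j\mathcal A(Q_j)=0$ in $\C^g$, then
$\prod_jE(Q,Q_j)^{k_j}$ is a meromorphic function of $Q\in C_h$ with divisor
$\sum k_jQ_j$.
\item[(d)] (Fay's identity.) For any $z\in\C^g$ and any four points $Q_i$, the
numbers $G_{ij}=E(Q_i,Q_j)\,\theta(z+\mathcal A(Q_i)+\mathcal A(Q_j))$ satisfy
$G_{12}G_{34}+G_{13}G_{42}+G_{14}G_{23}=0$.
\end{enumerate}

\begin{proposition}\label{theta}
For each $h\in\mathcal H$ there are $Z\in\C^g$ and $q\in\C^*$ such that
\begin{equation}\label{tausol}
\tau_m=q^{m(m-1)/2}\,\theta(z+mZ)
\end{equation}
satisfies \eqref{GR} for all $z\in\C^g$. The corresponding
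$u_0,\dots,u_{2g-1}$ define a rational map
$\Phi_h:J_h\dashrightarrow\mathcal U$ which is birational onto its image, and
\begin{equation}\label{conj}
\hat\varphi(\Phi_h(z))=\Phi_h(z+Z),\qquad H(\Phi_h(z))=h .
\end{equation}
\end{proposition}

\begin{proof}
On the lattice $\{k\in\Z^4:\sum k_j=0\}$, the map $k\mapsto\sum p_jk_j$ is onto
$\Z$ with kernel $\Lambda$, and by Lemma~\ref{smooth} the divisor
$\sum k_jP_j$ is principal for $k\in\Lambda$. So there is a unique $Z\in J_h$
with
\begin{equation}\label{Zdef}
[P_i-P_j]=(p_i-p_j)Z .
\end{equation}
These classes are non-zero for $i\ne j$, because $g\geq1$. Lift $Z$ to $\C^g$,
and take a lift of $P_1$ as base point. Changing the lift of $P_j$ changes
$\mathcal A(P_j)$ by an arbitrary period, so we can choose the lifts in such a
way that $\mathcal A(P_j)=p_jZ$ holds in $\C^g$.

By (c), for $k\in\Lambda$ the ratio of $x^k$ to $\prod_jE(Q,P_j)^{k_j}$ is
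constant on $C_h$. These constants form a character of $\Lambda$, which extends
to a character $k\mapsto\prod\mu_j^{k_j}$ of $\Z^4$. Hence
$x_j(Q)=\mu_jE(Q,P_j)$ parametrizes $C_h$. Put
$c'_{ij}=\mu_i\mu_jE(P_i,P_j)$. As $x_i(P_j)=c'_{ji}/\mu_j$, we have
$$
\xi_j(c')=X_j(P_j)=\xi_j(c).
$$
Take $\kappa,t,q$ from Lemma~\ref{match}. By (d), equations \eqref{pl} and
\eqref{lin} hold at $x=x(Q)$ when $c$, $\tau_m$ and $\psi_m$ are replaced by
$c'$, $\theta(z+mZ)$ and $\theta(z+mZ+\mathcal A(Q))$. Now
$$
\binom{m+p_j+p_l}2+\binom{m+p_i}2-p_jp_l
\quad\text{and}\quad
\binom{m+p_i+p_j}2+\binom{m+p_k+p_l}2-p_ip_j-p_kp_l
$$
are symmetric in $i,j,l$ and in $i,j,k,l$ respectively. It follows that
\eqref{pl} and \eqref{lin} hold with the original matrix $c$, with $\tau_m$
given by \eqref{tausol}, and with
$$
\psi_m(Q)=t^{-m}q^{m(m-1)/2}\,\theta(z+mZ+\mathcal A(Q)).
$$
Since $\rho(1)=\rho'(1)=0$ and $\rho''(1)=2\ell$, we obtain
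\begin{equation}\label{usol}
u_m=q^{\ell}\prod_i\theta\big(z+(m+i)Z\big)^{\rho_i},
\end{equation}
which is a rational function on $J_h$. This gives $\Phi_h$ and the first
formula in \eqref{conj}.

Call $z$ \emph{good} if $\theta(z+mZ)\ne0$ for all $m\in\Z$ and the curve
$z+\mathcal A(C_h)$ does not meet $\Theta\cap(\Theta-Z)$. By (a), this
intersection has codimension two or is empty. So all $z$ outside a countable
union of proper subvarieties are good. For good $z$ we have
$\psi_0(P_1)=\theta(z)\neq0$, so $\mathbf S(x(Q))$ has a non-zero null vector
for generic $Q$. Therefore $F_h$ divides $\det\mathbf S$ as a Laurent
polynomial. By Lemma~\ref{det}, a comparison of Newton polygons and of the
coefficients of $x^{k^0}$ gives $\det\mathbf S=F_h$. In particular $H=h$.

Finally, suppose that $z,z'$ are good and $\Phi_h(z)=\Phi_h(z')$. The two
sequences \eqref{tausol} then differ by a gauge factor, so their matrices
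$\mathbf S$ are conjugate by a constant diagonal matrix. At points of
$C_h\cap\mathbb T$ the differential of $\det\mathbf S=F_h$ is non-zero, so
$\mathbf S$ has a one-dimensional kernel there. Hence the functions
$\psi_1/\psi_0$ for $z$ and $z'$ are proportional. For good $z$ the polar
divisor of $\psi_1/\psi_0$ is the divisor of $\theta(z+\mathcal A(Q))$, so
$z=z'$ in $J_h$ by (b). A rational map over $\C$ that is injective outside a
countable union of proper subvarieties is birational onto its image.
\end{proof}

\section{Liouville integrability}

\subsection{Commuting first integrals}

We can now prove the main result.

\begin{theorem}\label{main}
For all $0<r<s\le n/2$ with $\gcd(n,r,s)=1$, and all $a,b\in\C^*$, the U-system
\eqref{U} is Liouville integrable. More precisely, the $g$ Laurent polynomials
$H_k$, with $k$ in the interior of $\Delta$, are functionally independent first
integrals of $\hat\varphi$, and are in involution with respect to $\hat\omega$.
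\end{theorem}

\begin{proof}
By \eqref{conj} the image of $H$ contains $\mathcal H$, so the $H_k$ are
independent. Let $\Sigma_h$ be the closure of the image of $\Phi_h$. It has
dimension $g$, and $H=h$ on it. We claim the following.
\begin{itemize}
\item[$(*)$] If $\mathcal H'\subset\mathcal H$ is Zariski dense, then
$\bigcup_{h\in\mathcal H'}\Sigma_h$ is Zariski dense in $\mathcal U$.
\end{itemize}
Indeed, on the closure of this union $H$ has fibres of dimension at least $g$
over a dense subset of $\C^g$, so the closure has dimension $2g$. From $(*)$
and \eqref{conj} we get $H\circ\hat\varphi=H$. In particular, the shift by
$p_2$ in Lemma~\ref{det} can be dropped, so the $H_k$ and their Poisson
brackets are Laurent polynomials in $u_0,\dots,u_{2g-1}$ that depend
polynomially on $a,b$.

It is thus enough to prove involution for $(a,b)$ in some non-empty open subset
of $\C^2$. If $a+b=1$, then $(1,\dots,1)$ is a fixed point of $\hat\varphi$,
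where the linearization has characteristic polynomial $af+b\tilde f$. The
numbers $f(2)$ and $\tilde f(2)$ are distinct and non-zero, so for suitable
$a,b\in\C^*$ this polynomial has the root $2$. For these values of $a,b$, and
by continuity for all nearby ones, $\hat\varphi^{\,n!}$ is not the identity.
Fix such a pair. By $(*)$ and \eqref{conj}, the set of $h$ with $n!\,Z=0$ in
$J_h$ is not Zariski dense. Its complement $\mathcal H'$ in $\mathcal H$ is
therefore dense.

Let $h\in\mathcal H'$, and consider the rational two-form
$\eta=\Phi_h^*\hat\omega$ on $J_h$. By \eqref{omega}, for every $m$,
$$
\eta=\sum_{i<j}B_{ij}\,\dlog\theta\big(z+(m+i)Z\big)\wedge
\dlog\theta\big(z+(m+j)Z\big).
$$
Taking $m=0$ shows that any polar component of $\eta$ is one of the divisors
$\Theta-iZ$. Taking $m=i+1$ shows that it is also one of the $\Theta-jZ$ with
$i<j\le i+n$. This is impossible by (a), since $n!\,Z\neq0$. So $\eta$ is
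holomorphic.

Let $J'\subset J_h$ be the complement of the zeros and poles of
$u_0,\dots,u_{2g-1}$. On $J'$ each form $(2\pi\mathrm i)^{-1}\dlog u_i$ has an
integral cohomology class, so by \eqref{omegahat} the class of $\eta$ in
$H^2(J',\C)$ is real. Thus $[\eta-\bar\eta]$ lies in the kernel of
$H^2(J_h,\C)\to H^2(J',\C)$. This kernel is spanned by the classes of the
removed divisors, which have Hodge type $(1,1)$. As $\eta$ and $\bar\eta$ have
types $(2,0)$ and $(0,2)$, the Hodge decomposition gives $\eta=0$.

Hence $\Sigma_h$ is Lagrangian for $h\in\mathcal H'$. At a smooth point of
$\Sigma_h$ where $\rd H$ has rank $g$, the kernel of $\rd H$ is the tangent
space of $\Sigma_h$, so all the brackets $\{H_k,H_{k'}\}$ vanish there. By
$(*)$ such points are Zariski dense.
\end{proof}

\begin{remark}\label{gcd}
If $\gcd(n,r,s)=d>1$, then \eqref{GR} consists of $d$ interlaced copies of the
recurrence for $(n/d,r/d,s/d)$, and $\omega$ is the sum of the $d$
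corresponding forms. The U-system is then
$(\mathbf u_1,\dots,\mathbf u_d)\mapsto
(\mathbf u_2,\dots,\mathbf u_d,\hat\varphi(\mathbf u_1))$ on $\mathcal U^d$.
Taking, for each $k$, the elementary symmetric functions of
$H_k(\mathbf u_1),\dots,H_k(\mathbf u_d)$ gives $dg$ independent commuting
first integrals. So the U-system of every recurrence \eqref{GR} is Liouville
integrable.
\end{remark}

\subsection{The general solution}

\begin{theorem}\label{general}
Under the assumptions of Theorem~\ref{main}, for generic $h$ the level set
$H=h$ is irreducible and birational to $J_h$, with $\hat\varphi$ acting as
translation by $Z$. For generic initial data the solution of \eqref{GR} is
\begin{equation}\label{gensol}
\tau_m=\gamma_m\,q^{m(m-1)/2}\,\theta(z+mZ),
\end{equation}
where $\theta$ is the theta function of the genus $g$ curve
$\det\mathbf S=0$, and $\gamma_m$ is a gauge factor \eqref{gauge}.
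\end{theorem}

\begin{proof}
The point is to show that $\Phi_h$ depends algebraically on $h$. Let
$\mathcal J\to\mathcal H$ be the family of the varieties
$\mathrm{Pic}^{g-1}(C_h)$. By Riemann's theorem we may identify its fibres with
the $J_h$ in such a way that the divisor of effective classes becomes $\Theta$.
By \eqref{Zdef}, $Z$ is a fixed integer combination of the $P_j$, so
translation by $Z$ is an automorphism of $\mathcal J$. The divisor
$\sum_i\rho_i(\Theta-iZ)$ is principal on each fibre, by \eqref{usol}. By the
seesaw principle, after shrinking $\mathcal H$ it is the divisor of a rational
function $U$ on $\mathcal J$. Thus $u_0=\nu(h)U$ on $J_h$, for some
$\nu(h)\in\C^*$.

Let $Y,\tilde Y$ be the rational functions on $\mathcal J$ obtained by
substituting $U(z+iZ)$ for $u_i$ in $Y_0,\tilde Y_0$. Then \eqref{U} becomes
\begin{equation}\label{nu}
a\,\nu^{-f(1)}\,Y+b\,\nu^{-\tilde f(1)}\,\tilde Y=1 .
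\end{equation}
On each fibre $Y$ is a non-zero multiple of
$$
\frac{\theta(z+rZ)\,\theta(z+(n-r)Z)}{\theta(z)\,\theta(z+nZ)} .
$$
This has a pole along $\Theta$, because $rZ=[P_3-P_2]$ and $(n-r)Z=[P_4-P_1]$
are non-zero. So $Y$ is not constant, and by \eqref{nu} the functions
$Y,\tilde Y$ are linearly independent on each fibre. The algebraic condition
\eqref{nu} therefore determines $\nu^{f(1)}$ and $\nu^{\tilde f(1)}$ uniquely,
so generically they are rational functions of $h$. The integers
$f(1)=r(n-r)/\ell$ and $\tilde f(1)=s(n-s)/\ell$ are coprime by \eqref{ell}, so
$\nu$ is rational too.

The $\Phi_h$ thus form a rational map
$\Phi:\mathcal J\dashrightarrow\mathcal U$ over $\C^g$. It is dominant by
$(*)$, and has degree one by Proposition~\ref{theta}. So it is birational, and
restricts to a birational map between generic fibres. Generic initial data
hence have the same $u_0,\dots,u_{2g-1}$ as a sequence \eqref{tausol}, which
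yields \eqref{gensol}.
\end{proof}

The same proof applies if $b$ is treated as an additional coordinate on
$\mathcal H$ and on $\mathcal U$. So, for fixed $a$, the formula \eqref{gensol}
holds for generic $(b,\tau_0,\dots,\tau_{n-1})$.

As a by-product we obtain, for three-term recurrences, the rank bounds that
Beluhov has conjectured for Gale--Robinson sequences
\cite[Conjectures 1 and 2]{Bel}.

\begin{corollary}
Let $(\tau_m)_{m\in\Z}$ be a solution of \eqref{GR} with non-zero terms, where
$\gcd(n,r,s)=1$, and let $\epsilon\in\{0,1\}$. For even $n$, the matrix
$(\tau_{i-j}\tau_{i+j+\epsilon})_{i,j\in\Z}$ has rank at most
$2^{\lfloor n/2\rfloor-1}$. For odd $n$, the same bound holds once either $i$
or $j$ is restricted to one parity.
\end{corollary}

\begin{proof}
The minors are rational functions of the initial data, regular at the given
solution, so we may assume \eqref{gensol}. Rank is submultiplicative under
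entrywise products, so we treat each factor separately. The exponential factors
give rank one. The theta factor gives rank at most $2^g$, since by the addition
formula $\theta(y+y')\theta(y-y')$ is a sum of $2^g$ products of a function of
$y$ and a function of $y'$. The factor $\gamma^{(k)}$ gives rank at most
$\lceil\ell_k/2\rceil\le2^{\lfloor(\ell_k-1)/2\rfloor}$. For odd $\ell_k$ this
is because the columns $j$ and $-j-\epsilon$ agree. For even $\ell_k$ it
follows from the parity restriction: by \eqref{genus} and coprimality, exactly
one $\ell_k$ is even if $n$ is odd, and none otherwise. Finally,
$g+\sum_k\lfloor(\ell_k-1)/2\rfloor=\lfloor n/2\rfloor-1$.
\end{proof}

\section{Reductions of Hirota's lattice KdV equation}

We turn to \eqref{KdV}. Put $K=N+M$, and let
$\phi:(v_0,\dots,v_{K-1})\mapsto(v_1,\dots,v_K)$ be the associated birational
map. Except in the statement of Theorem~\ref{kdvthm}, $N$ and $M$ are coprime.

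\subsection{Dressing chain coordinates and integrability}

We use the birational change of coordinates by which $\phi$ was related in
\cite{HK} to the dressing chain of Veselov and Shabat \cite{VS}. For
$j\in\Z/K\Z$, let $i\in[0,K-1]$ be the residue of $jM$, and set
$$
y_j=\begin{cases}v_i-\alpha/v_{i+M},&i<N-M,\\ v_i,&i\ge N-M,\end{cases}
\qquad
\zeta_j=\begin{cases}\lambda,&i<N,\\ \lambda-\alpha,&i\ge N.\end{cases}
$$
The indices $j=0,-1,-2$ correspond to $i=0,N,N-M$. Consider the transformation
\begin{equation}\label{sigma}
\sigma:\quad(y_{-2},y_{-1},y_0)\mapsto(y_{-2}-\delta,\ y_{-1},\ y_0+\delta),
\qquad\zeta_{-1}\leftrightarrow\zeta_0,\qquad
\delta=\frac{\zeta_0-\zeta_{-1}}{y_{-1}}=\frac\alpha{y_{-1}},
\end{equation}
which is Adler's symmetry of the dressing chain \cite{Adler}. Equation
\eqref{KdV} says that $v_K=y_0+\alpha/y_{-1}$. Hence $\phi$ is $\sigma$
followed by the rotation of indices that corresponds to $i\mapsto i+1$, and
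this rotation returns the $\zeta_j$ to their original places.

Define
$$
\mathbf L_j=\begin{pmatrix}y_j&\zeta_j\\1&0\end{pmatrix},\qquad
\mathcal M_j=\mathbf L_{j+K-1}\cdots\mathbf L_{j+1}\mathbf L_j,\qquad
I(\lambda)=\mathrm{tr}\,\mathcal M_j=\sum_kI_k\lambda^k .
$$
The product
$$
\mathbf L_0\mathbf L_{-1}\mathbf L_{-2}=
\begin{pmatrix}
(y_0y_{-1}+\zeta_0)y_{-2}+y_0\zeta_{-1}&(y_0y_{-1}+\zeta_0)\zeta_{-2}\\
y_{-1}y_{-2}+\zeta_{-1}&y_{-1}\zeta_{-2}
\end{pmatrix}
$$
is unchanged by $\sigma$, so the $I_k$ are first integrals of $\phi$. With
$\partial_j=\partial/\partial y_j$, let $\{\,,\}_\infty$ be the constant
Poisson bracket with bivector $\sum_j\partial_{j-1}\wedge\partial_j$. Up to a
constant factor this is the bracket $\{\,,\}_3$ of \cite{HK}. When $K$ is even
it has two Casimirs, and the trace supplies one integral too few. The missing
one is $I_*=\sum_jy_j$.

\begin{theorem}\label{kdvthm}
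For all $N>M\geq1$ the map $\phi$ is Liouville integrable. For coprime $N,M$ it
preserves $\{\,,\}_\infty$, and a complete set of commuting first integrals is
given by the $I_k$ with $0\le k<K/2$, together with $I_*$ if $K$ is even.
\end{theorem}

\begin{proof}
By the interlacing argument of Remark~\ref{gcd}, it suffices to treat coprime
$N,M$. The bracket is invariant under rotations, and also under $\sigma$, which
is the time one map of a Hamiltonian proportional to $\log y_{-1}$. Its kernel
consists of the sequences on $\Z/K\Z$ that are invariant under $j\mapsto j+2$.
So its rank is $K-1$ for odd $K$ and $K-2$ for even $K$, and in either case
$\lfloor K/2\rfloor+1$ integrals are required, which is the number listed. The
function $I_*$ is a Casimir, and it is invariant by \eqref{sigma}.

Write $\mathcal M_j=\mathbf X\mathbf L_j$ and
$\mathcal M_{j+1}=\mathbf L_j\mathbf X$. Then $\partial_jI=\mathbf X_{11}$, so
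that $(\mathcal M_j)_{12}=\zeta_j\partial_jI$ and
$(\mathcal M_{j+1})_{21}=\partial_jI$ for every $j$. The quantities
$G_j=(\mathcal M_j)_{11}-(\mathcal M_j)_{22}$ satisfy
$$
G_j=y_j\mathbf X_{11}+(\mathbf X_{12}-\zeta_j\mathbf X_{21}),\qquad
G_{j+1}=y_j\mathbf X_{11}-(\mathbf X_{12}-\zeta_j\mathbf X_{21}),
$$
while $(\mathcal M_{j+1})_{12}-\zeta_j(\mathcal M_j)_{21}
=y_j(\mathbf X_{12}-\zeta_j\mathbf X_{21})$. Therefore
\begin{equation}\label{G}
y_j\partial_jI=\tfrac12(G_j+G_{j+1}),\qquad
\zeta_{j+1}\partial_{j+1}I-\zeta_j\partial_{j-1}I=\tfrac12y_j(G_j-G_{j+1}).
\end{equation}
Multiply the second identity at $\lambda$ by $\partial_jI(\mu)$, add the same
expression with $\lambda$ and $\mu$ exchanged, and sum over $j$. Using the
first identity on the right-hand side, we find
$$
(\mu-\lambda)\{I(\lambda),I(\mu)\}_\infty
=\tfrac12\sum_j\big(G_j(\lambda)G_j(\mu)-G_{j+1}(\lambda)G_{j+1}(\mu)\big)=0 .
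$$

For independence, note that $I(\lambda)$ is the sum of all terms obtained from
$y_0\cdots y_{K-1}$ by replacing some disjoint cyclically adjacent pairs
$y_{j-1}y_j$ by $\zeta_j$. In the graded lexicographic order with
$y_0>y_1>\cdots$, the leading monomial of $I_k$ is therefore
$y_0\cdots y_{K-2k-1}$ for $k<K/2$, and that of $I_*$ is $y_0$. The listed
integrals have linearly independent leading exponents, so they are
algebraically, and hence functionally, independent.
\end{proof}

\subsection{Bi-Poisson structure in the even case}

Let $K$ be even, so that $N,M$ are odd and $K\geq4$. The products
$w_m=v_mv_{m+1}$, $0\le m\le K-2$, generate the field $\mathcal W$ of
invariants of the scaling $v_m\mapsto t^{(-1)^m}v_m$, and $\phi$ induces a
birational map $\phi_w$ in these $K-1$ variables. It was claimed in \cite{HK},
and verified there for $(N,M)=(5,3)$, that $\phi_w$ is bi-Poisson and Liouville
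integrable.

The scaling acts by $y_j\mapsto t^{(-1)^j}y_j$, so $\mathcal W$ is also freely
generated by $W_1,\dots,W_{K-1}$, where $W_j=y_{j-1}y_j$, and it contains the
$I_k$. We adapt the quadratic bracket of the odd dressing chain \cite{VS},
setting
$$
\Pi=\sum_{0\le i<j<K}(-1)^{j-i+1}y_iy_j\,\partial_i\wedge\partial_j,\qquad
\Pi_\lambda=\Pi+\sum_{j\in\Z/K\Z}\zeta_j\,\partial_{j-1}\wedge\partial_j .
$$
Every term is scale invariant, so the bracket $\{\,,\}_\lambda$ defined by
$\Pi_\lambda$ restricts to $\mathcal W$. Clearly
$\{\,,\}_\lambda=\{\,,\}_\mu+(\lambda-\mu)\{\,,\}_\infty$.

\begin{theorem}\label{wthm}
For coprime odd $N>M$, the brackets $\{\,,\}_\lambda$, $\lambda\in\C$, are
compatible Poisson brackets of rank $K-2$ on $\mathcal W$. The map $\phi_w$
preserves each of them, and is Liouville integrable with respect to each, with
first integrals $I_0,\dots,I_{K/2-1}$.
\end{theorem}

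\begin{proof}
For $1\le j<K$ and any function $F$, the alternating signs in $\Pi$ give
\begin{equation}\label{PiW}
\Pi(\rd W_j,\rd F)=W_j\,(y_j\partial_j-y_{j-1}\partial_{j-1})F .
\end{equation}
By skew-symmetry, \eqref{PiW} also holds for $j=0$ when $F$ is one of
$W_1,\dots,W_{K-1}$, and hence for all $F\in\mathcal W$. So the restriction of
$\Pi$ to $\mathcal W$ is invariant under rotations.

Both $\Pi$ and any constant bivector are Poisson. For the Jacobi identity and
compatibility it thus suffices to show that the Schouten brackets
$[\Pi,\partial_{j-1}\wedge\partial_j]$ vanish on $\mathcal W$. By rotation we
may assume $j\ne0$. We have
$\partial_{j-1}\wedge\partial_j=W_j^{-1}\,y_{j-1}\partial_{j-1}\wedge
y_j\partial_j$, and the fields $y_i\partial_i$ preserve $\Pi$. So the Schouten
bracket is a multiple of
$\Pi(\rd W_j,\cdot)\wedge y_{j-1}\partial_{j-1}\wedge y_j\partial_j$, which is
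zero by \eqref{PiW}. If all the $y_j$ are multiplied by a factor tending to
infinity, the matrix $(\{\log W_i,\log W_j\}_\lambda)_{1\le i,j<K}$ tends to
$(\delta_{i+1,j}-\delta_{i,j+1})$. Hence the rank is $K-2$.

For invariance, it remains to check that $\sigma$ preserves the form of the
bracket. By rotation we may relabel so that $\tilde y_0=y_0-\delta$ and
$\tilde y_2=y_2+\delta$ are the variables that change, with
$\delta=(\zeta_2-\zeta_1)/y_1$. Then
$$
\{\tilde y_0,y_1\}_\lambda=\tilde y_0y_1+\zeta_2,\qquad
\{y_1,\tilde y_2\}_\lambda=y_1\tilde y_2+\zeta_1,\qquad
\{\tilde y_0,\tilde y_2\}_\lambda=-\tilde y_0\tilde y_2 .
$$
The brackets with $y_k$ for $3\le k<K$ keep their form, because
$\{\delta,y_k\}_\lambda=(-1)^{k+1}\delta y_k$. So the new variables have the
original brackets with $\zeta_1$ and $\zeta_2$ exchanged, as required.

Finally, \eqref{G} and \eqref{PiW} give
$$
\{W_j,I(\lambda)\}_\lambda
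=\tfrac12W_j\big[(G_{j+1}-G_{j-1})+(G_j-G_{j+1})+(G_{j-1}-G_j)\big]=0 .
$$
Thus $I(\lambda)$ is a Casimir of $\{\,,\}_\lambda$ on $\mathcal W$, and
$\{I(\mu),I(\mu')\}_\lambda=(\lambda-\mu)\{I(\mu),I(\mu')\}_\infty=0$. The
$K/2$ integrals are independent by Theorem~\ref{kdvthm}, and this is the number
required in dimension $K-1$.
\end{proof}

\subsection{U-systems and explicit solutions}

By \cite[Proposition 4.2]{HKW}, the sequence
$v_m=\tau_m\tau_{m+N+M}/(\tau_{m+M}\tau_{m+N})$ satisfies \eqref{KdV} if and
only if $\tau_m$ satisfies one, and then both, of
\begin{align}
\tau_{m+2N+M}\tau_m&=-\alpha\,\tau_{m+M}\tau_{m+2N}
+\beta_m\tau_{m+N}\tau_{m+N+M},&\beta_{m+M}&=\beta_m,\label{T1}\\
\tau_{m+2M+N}\tau_m&=\alpha\,\tau_{m+N}\tau_{m+2M}
+\beta'_m\tau_{m+M}\tau_{m+N+M},&\beta'_{m+N}&=\beta'_m .\label{T2}
\end{align}
For constant non-zero coefficients these are instances of \eqref{GR}. So
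Theorem~\ref{main} gives the Liouville integrability of all four families of
U-systems in \cite{HK}, including the two with $N+M$ even.

Non-zero periodic coefficients reduce to constant ones. Given $\beta_m$, choose
$b$ with $b^M=\beta_1\cdots\beta_M$. Since $N$ generates $\Z/M\Z$, the equation
$\chi_m\chi_{m+2N}/\chi_{m+N}^2=b/\beta_m$ has a solution of period $M$: with
suitable logarithms, it is a discrete Poisson equation on a cycle whose source
has sum zero. Replacing $\tau_m$ by $\chi_m\tau_m$ turns $\beta_m$ into $b$ in
\eqref{T1}, multiplies the $u_m$ by periodic constants, and leaves $v_m$ and
$\hat\omega$ unchanged. Equation \eqref{T2} is treated in the same way.

\begin{corollary}\label{kdvsol}
For coprime $N>M$ and generic initial data, the solution of \eqref{KdV} is
$$
v_m=\kappa^{(-1)^m}q^{MN}\,
\frac{\theta(z+mZ)\,\theta(z+(m+N+M)Z)}{\theta(z+(m+M)Z)\,\theta(z+(m+N)Z)},
$$
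where $\theta$ is the theta function of a double cover of $\mathbb P^1$ of
genus $\lfloor(N+M-1)/2\rfloor$, and $\kappa,q\in\C^*$, with $\kappa=1$ if
$N+M$ is odd.
\end{corollary}

\begin{proof}
With $\beta_m=b$, equation \eqref{T1} is \eqref{GR} for $(n,r,s)=(2N+M,M,N)$
and $a=-\alpha$. By the preceding discussion, the map
$(b,\tau_0,\dots,\tau_{n-1})\mapsto(v_0,\dots,v_{K-1})$ is dominant. So a
generic solution comes from \eqref{gensol}, by the observation following
Theorem~\ref{general}. Here $(\ell_1,\ell_2,\ell_3,\ell_4)=(1,N,\gcd(K,2),1)$,
which gives the genus. Of the gauge factors, only the one of period two
contributes to $v_m$. Finally, $(1,0,-2,1)\in\Lambda$, so by
Lemma~\ref{smooth} the function $x_1x_4/x_3^2$ has degree two on $C_h$.
\end{proof}

\section{Conclusions}

The U-system of every three-term Gale--Robinson recurrence with non-zero
constant coefficients is Liouville integrable, and is linearized on the
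Jacobians of curves whose genus is given by \eqref{genus}. The travelling wave
reductions of the lattice KdV equation are Liouville integrable whatever the
parity of $N+M$, which completes the programme of \cite{HK}. We have not
treated periodic coefficients other than those in \eqref{T1} and \eqref{T2},
nor the four-term Gale--Robinson recurrences. The latter come from the discrete
BKP equation, and the case of Somos-6 \cite{FedH} suggests that Prym varieties
should replace Jacobians there.

\appendix

\section{Proof of Lemma \ref{smooth}}\label{appA}

The vertex coefficients of $F_h$ are non-zero, so $C_h$ avoids the torus fixed
points and lies in the smooth part of the toric surface. It is an ample
divisor, hence connected, and its arithmetic genus is the number of interior
lattice points of $\Delta$ \cite[Section 10.5]{CLS}. This number is $g$ by
Lemma~\ref{pick}. Since $g\ge1$, the linear system spanned by $F_0$ and the
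interior monomials has no base points in $\mathbb T$. By Bertini's theorem,
$C_h\cap\mathbb T$ is smooth for generic $h$.

Fix $j$. By Lemma~\ref{pick} there is $e\in\Lambda$ with $e_j=\ell_j$, and then
$d^j/\ell_j$ and $e$ form a basis of $\Lambda$. The functions $X=X_j$ and
$Y=x^e$ are coordinates along the open part of the $j$th boundary divisor,
which is given by $Y=0$. Up to a unit, the equation of $C_h$ in these
coordinates is
$$
(X-\xi_j(c))^{\ell_j}+Y\,A_h(X)+O(Y^2)=0,
$$
where $A_h$ collects the terms of $F_h$ with $k_j=\ell_j$. So $C_h$ meets this
divisor only at $P_j=(\xi_j(c),0)$, with intersection multiplicity $\ell_j$.

Choose an interior lattice point of $\Delta$ with $k_j$ minimal. Together with
a primitive segment of the side $k_j=0$ it spans a triangle with no lattice
points other than its vertices. Such a triangle is unimodular, so the chosen
point has $k_j=\ell_j$. Hence $A_h(\xi_j(c))$ is a non-constant affine function
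of $h$, and $C_h$ is smooth at $P_j$ for generic $h$. Thus
$\mathcal H\neq\emptyset$.

For $h\in\mathcal H$ the curve is smooth and connected, so it is irreducible of
genus $g$, and $Y$ vanishes to order $\ell_j$ at $P_j$. For $k\in\Lambda$, the
monomial $x^k$ is a power of $X$ times $Y^{k_j/\ell_j}$, so it has order $k_j$
at $P_j$. \qed

\section{Proof of Lemma \ref{match}}\label{appB}

The six ratios $\epsilon_{ij}=c'_{ij}/c_{ij}=\epsilon_{ji}$ lie in the kernel
of the homomorphism
$$
\Xi:(\C^*)^6\to(\C^*)^4,\qquad
\Xi(\epsilon)_j=\prod_{i\ne j}\epsilon_{ij}^{D_{ji}/\ell_j}.
$$
Since $d^j\in\Lambda$, this kernel contains the subtorus
$\epsilon_{ij}=\kappa\,t^{p_i+p_j}q^{p_ip_j}$. The subtorus has dimension three,
because the vectors $(1,p_i+p_j,p_ip_j)$ for $ij=12,13,23$ have determinant
$p_2p_3(p_3-p_2)\neq0$. So it suffices to prove that $\ker\Xi$ is connected of
dimension three. The $4\times6$ exponent matrix of $\Xi$ has rank at most three
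by what was just shown. By the Smith normal form, it is enough to check that
its rank is at least three modulo every prime $\varpi$.

A linear relation $(t_1,\dots,t_4)$ between the rows is a solution of
\begin{equation}\label{rel}
t_i\,\frac{D_{ij}}{\ell_i}\equiv t_j\,\frac{D_{ij}}{\ell_j}\pmod\varpi,
\qquad i\neq j .
\end{equation}
Suppose first that $\varpi$ divides no $\ell_j$. The rows of $D$ sum to zero,
so if $\varpi$ divided two off-diagonal entries of row $i$, it would divide
$\ell_i$. Hence the pairs $\{i,j\}$ with $\varpi\mid D_{ij}$ are disjoint, and
the remaining pairs form a connected graph on $\{1,2,3,4\}$. Then \eqref{rel}
forces all the $t_j/\ell_j$ to be equal.

Suppose instead that $\varpi$ divides some $\ell_j$, necessarily just one. By
relabelling we may take it to be $\ell_4$. The fourth row and column of $D$
then vanish modulo $\varpi$, and the row sums give
$D_{12}\equiv D_{23}\equiv D_{31}$. This residue is non-zero, because the
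entries of $D$ are coprime. So
$t_1/\ell_1\equiv t_2/\ell_2\equiv t_3/\ell_3$. Moreover,
$t_4D_{i4}/\ell_4\equiv0$ for all $i$, and the integers $D_{i4}/\ell_4$ are
coprime, so $t_4\equiv0$.

In both cases the space of relations has dimension at most one, as required.
\qed

\end{document}
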